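\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\ot}{\otimes}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Finite group schemes of central type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{finite group scheme; twisted group algebra; central type; twist; triangular Hopf algebra}

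\begin{abstract}
A finite group scheme $G$ over an algebraically closed field $k$ of characteristic $p>0$ is of central type if one of its twisted group algebras is a matrix algebra. In contrast with finite groups, such a group scheme need not be solvable. We prove that its component group $G(k)$ is solvable, and that this is the only restriction on its subgroups: a finite group scheme embeds in one of central type if and only if its component group is solvable. This extends the theorems of Howlett--Isaacs and Gagola to finite group schemes of arbitrary height. The solvability statement holds as soon as the twisted group algebra has only one simple module. We also give a Sylow criterion for central type, determine the possible component groups when the identity component is trigonalizable, and apply the results to twists for $kG$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

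A finite group is said to be of \emph{central type} if it has a complex twisted group algebra which is a matrix algebra. Iwahori and Matsumoto \cite{IM} conjectured that such groups are solvable, and Howlett and Isaacs \cite{HI} proved this using the classification of finite simple groups. In the opposite direction, Gagola \cite{Ga} showed that every finite solvable group embeds in a group of central type. Thus the subgroups of groups of central type are exactly the finite solvable groups. Both theorems have modular versions, for twisted group algebras with only one simple module in characteristic $p$. Solvability was proved by Navarro, Sp\"ath and Tiep \cite{NST} for $p\ne 5$, and by Sambale \cite{Sa} for $p=5$. The modular embedding theorem is also in \cite{Sa}.

In characteristic $p$, the theory of Hopf algebras leads from finite groups to finite group schemes. Gelaki \cite{Ge} introduced finite group schemes of central type, and showed that the twists for the group algebra of any finite group scheme come from its subgroups of central type. Here the literal analog of the Howlett--Isaacs theorem is false. Restricted Frobenius Lie algebras give infinitesimal group schemes of central type \cite{Sk}, and these need not be solvable.

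This paper determines what survives of the two classical theorems. The answer is the following (Theorem \ref{main}).

\medskip
\emph{A finite group scheme $G$ over an algebraically closed field $k$ of characteristic $p>0$ is a closed subgroup of a finite group scheme of central type if and only if the group $G(k)$ is solvable.}
\medskip

There is no condition on $p$, on the height of $G$, or on the identity component $G^0$.

Necessity is proved in Section \ref{one}. In general $G(k)$ is not of central type when $G$ is, so \cite{HI} does not apply to it. However, the simple modules of a twisted group algebra of $G^0$ which are permuted transitively by $G(k)$ have $p$-power dimension, and this makes the obstruction cocycle of Clifford theory vanish. We deduce in Theorem \ref{onesimple} that the property of having only one simple module passes from a twisted group algebra of $G$ to that of $G(k)$. At that point we quote \cite{NST,Sa}. So our result is a reduction to those theorems, and through them it depends on the classification of finite simple groups. Nothing else in the paper uses the classification.

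In Section \ref{structure} we describe group schemes of central type more closely. We extend the Sylow criterion of DeMeyer and Janusz \cite{DJ} (Proposition \ref{sylow}), and determine exactly which groups occur as $G(k)$ when $G^0$ is trigonalizable (Theorem \ref{trig}). Sufficiency is proved in Section \ref{embed}, by combining the bijective $1$-cocycle construction of Etingof and Gelaki \cite{EG1} with wreath products, which are the tool used in \cite{Ga,Sa}. Finally, Section \ref{twists} contains the consequences for twists and triangular Hopf algebras.

\section{Preliminaries}

From now on, $k$ is algebraically closed of characteristic $p>0$, and modules are finite dimensional. For a positive integer $n$, we write $n=n_pn_{p'}$, where $n_p$ is a power of $p$ and $p\nmid n_{p'}$.

\subsection{Finite group schemes}\label{fgs}
The facts in this subsection can be found in \cite{W}. Let $G$ be a finite group scheme over $k$, with coordinate algebra $\OO(G)$, group algebra $kG=\OO(G)^*$, and order $|G|=\dim\OO(G)$. We have
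$$G=G^0\rtimes\Gamma,\qquad \Gamma:=G(k),$$
where $G^0$ is infinitesimal and $|G^0|$ is a power of $p$. We identify finite groups with constant group schemes, and subgroups are always closed. If $G$ is commutative, $G^D$ denotes its Cartier dual, so that $kG^D=\OO(G)$.

Let $(\GL_n)_r$ be the $r$-th Frobenius kernel of $\GL_n$. Every infinitesimal group scheme has a faithful representation and is killed by a power of the Frobenius morphism, so it is a subgroup of some $(\GL_n)_r$.

\subsection{Twisted group algebras}\label{tga}
Let $\Psi:G\times G\to\mathbb{G}_m$ be a normalized $2$-cocycle, viewed as an invertible element of $\OO(G)\ot\OO(G)$. The \emph{twisted group algebra} $k_\Psi G$ is the space $kG$ with the associative product
$$x\cdot y=\sum\Psi(x_1,y_1)\,x_2y_2.$$
For a subgroup $H\subset G$ we have a subalgebra $k_\Psi H\subset k_\Psi G$.

\begin{definition}[\cite{Ge}]
The cocycle $\Psi$ is \emph{non-degenerate} if $k_\Psi G$ is a matrix algebra. The group scheme $G$ is of \emph{central type} if it admits a non-degenerate cocycle.
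\end{definition}

Set $A:=k_\Psi G$ and $A^0:=k_\Psi G^0$. For $\gamma\in\Gamma$, let $u_\gamma\in A$ be the element $\gamma\in kG$. Then $u_\gamma u_\delta=\Psi(\gamma,\delta)u_{\gamma\delta}$, so $u_\gamma$ is invertible. The decomposition of $kG$ into the subcoalgebras $kG^0\gamma$ is a $\Gamma$-grading of $A$, with $u_\gamma$ in degree $\gamma$. Hence
\begin{equation}\label{cross}
A=\bigoplus_{\gamma\in\Gamma}A^0u_\gamma=\bigoplus_{\gamma\in\Gamma}u_\gamma A^0.
\end{equation}
Conjugation by the elements $u_\gamma$ defines an action of $\Gamma$ on $A^0$, and therefore on the set $\Irr(A^0)$ of isomorphism classes of simple $A^0$-modules.

\subsection{Projective representations}\label{proj}
Let $\varphi:G\to\PGL(V)$ be a homomorphism. Every $\mathbb{G}_m$-torsor over a finite $k$-scheme is trivial, so $\varphi$ lifts to a morphism of schemes $\rho:G\to\GL(V)$ with $\rho(1)=1$. Then
\begin{equation}\label{projrep}
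\rho(g)\rho(h)=\Psi(g,h)\rho(gh)
\end{equation}
for a normalized $2$-cocycle $\Psi$. View $\rho$ as an element of $\End(V)\ot\OO(G)$. Equation (\ref{projrep}) says that $x\mapsto(\id\ot x)(\rho)$ is an algebra map $k_\Psi G\to\End(V)$. Conversely, every $k_\Psi G$-module arises in this way.

We call the image of this map the \emph{enveloping algebra} of $\varphi$. It is the smallest subspace $E\subset\End(V)$ such that $\rho(g)\in E\ot R$ for all commutative $k$-algebras $R$ and all $g\in G(R)$. In particular, it does not depend on the lift $\rho$. Comparing dimensions, we get the following.

\begin{lemma}\label{crit}
$G$ is of central type if and only if there is a homomorphism $G\to\PGL(V)$ with $(\dim V)^2=|G|$ whose enveloping algebra is $\End(V)$. \qed
\end{lemma}

\subsection{Twisted group algebras of finite groups}\label{fin}
Let $\Gamma$ be a finite group and $\alpha\in Z^2(\Gamma,k^\times)$. The group $k^\times$ is divisible and has no $p$-torsion. Hence $\alpha$ is cohomologous to a cocycle whose values are roots of unity of order prime to $p$, and $k_\alpha\Gamma$ is a sum of blocks of the group algebra of a central extension of $\Gamma$ by a cyclic $p'$-group. Two classical facts about blocks (see \cite{N}) therefore apply to $k_\alpha\Gamma$:
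\begin{enumerate}
\item[(a)] The dimension of every projective module is divisible by $|\Gamma|_p$.
\item[(b)] The determinant of the Cartan matrix is a power of $p$.
\end{enumerate}

We will also need the following deep result.

\begin{theorem}[\cite{NST} for $p\neq5$, \cite{Sa} for $p=5$]\label{nsts}
If $k_\alpha\Gamma$ has only one simple module up to isomorphism, then $\Gamma$ is solvable. \qed
\end{theorem}

\section{Twisted group algebras with one simple module}\label{one}

We begin with a counting lemma for finite groups.

\begin{lemma}\label{count}
Let $\Gamma$ be a finite group, let $\alpha\in Z^2(\Gamma,k^\times)$, and let $L\subset\Gamma$ be a subgroup of $p$-power index. The following are equivalent:
\begin{enumerate}
\item $k_\alpha\Gamma$ has only one simple module.
\item $|\Gamma|_{p'}=w^2$ for an integer $w$ which divides the dimension of every $k_\alpha\Gamma$-module.
\item $k_\alpha L$ has only one simple module.
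\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ run over the simple $k_\alpha\Gamma$-modules, and let $P_S$ be the projective cover of $S$. Then
\begin{equation}\label{reg}
|\Gamma|=\sum_S\dim S\cdot\dim P_S.
\end{equation}
If (1) holds, then $|\Gamma|=c(\dim S)^2$, where $c$ is the only entry of the Cartan matrix. By \ref{fin}(b), $c$ is a power of $p$. So (2) holds with $w=(\dim S)_{p'}$.

If (2) holds, then $w$ divides $\dim S$, and by \ref{fin}(a), $w|\Gamma|_p$ divides $\dim P_S$. So every term of (\ref{reg}) is at least $w^2|\Gamma|_p=|\Gamma|$, and there is only one term. Thus (1) and (2) are equivalent.

Finally, $|L|_{p'}=|\Gamma|_{p'}$. Restriction to $L$ preserves dimensions, and induction from $L$ multiplies them by a power of $p$. Hence (2) holds for $\Gamma$ if and only if it holds for $L$. By the first part of the proof applied to $L$, this is equivalent to (3).
\end{proof}

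Retain the notation of \ref{tga}, and let $J$ be the Jacobson radical of $A^0$. Since $J$ is $\Gamma$-stable, it follows from (\ref{cross}) that $AJ=JA$ is a nilpotent ideal of $A$. So $A$ and $\overline{A}:=A/AJ$ have the same simple modules.

\begin{proposition}\label{cliff}
The following hold:
\begin{enumerate}
\item If $A$ has only one simple module, then $\Gamma$ is transitive on $\Irr(A^0)$.
\item Suppose that $\Gamma$ is transitive on $\Irr(A^0)$. Let $V$ be a simple $A^0$-module with stabilizer $L\subset\Gamma$, and set $t:=[\Gamma:L]$ and $d:=\dim V$. Then $t$ and $d$ are powers of $p$, and
$$\overline{A}\cong\Mat_{td}(k_\Psi L).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\overline{A^0}:=A^0/J=\bigoplus_i\End(V_i)$, and let $e_i$ be the unit of $\End(V_i)$. We have $\overline{A}=\bigoplus_\gamma\overline{A^0}u_\gamma$.

(1) The sum of the idempotents $e_i$ over a $\Gamma$-orbit is a nonzero central idempotent of $\overline{A}$. So different orbits give different simple $A$-modules.

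(2) There are $t$ simple $A^0$-modules, and they are conjugate under automorphisms of $A^0$. So they all have dimension $d$, and their projective covers have a common dimension $c$. Therefore $|G^0|=\dim A^0=tdc$. Since $|G^0|$ is a power of $p$, so are $t$ and $d$.

The $t$ idempotents $e_i$ are orthogonal, conjugate in $\overline{A}$, and sum to $1$. Hence $\overline{A}\cong\Mat_t(e\overline{A}e)$, where $e$ is the one corresponding to $V$. Moreover,
$$e\overline{A}e=\bigoplus_{\gamma\in L}\End(V)\,u_\gamma .$$
By the Skolem--Noether theorem, the action of $\gamma\in L$ on $\End(V)$ is conjugation by some $s_\gamma\in\GL(V)$. After rescaling, we may assume that $s_\gamma\in\SL(V)$. We have $s_\gamma s_\delta=\beta(\gamma,\delta)s_{\gamma\delta}$ for scalars $\beta(\gamma,\delta)$, and taking determinants gives $\beta(\gamma,\delta)^d=1$. Since $d$ is a power of the characteristic, $\beta=1$.

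The elements $v_\gamma:=s_\gamma^{-1}eu_\gamma$, $\gamma\in L$, commute with $\End(V)$. Hence
$$v_\gamma v_\delta=s_\delta^{-1}v_\gamma u_\delta=s_\delta^{-1}s_\gamma^{-1}eu_\gamma u_\delta=\Psi(\gamma,\delta)v_{\gamma\delta}.$$
They form a basis of $e\overline{A}e$ over $\End(V)$, so $e\overline{A}e\cong\End(V)\ot k_\Psi L$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{onesimple}
Let $G=G^0\rtimes\Gamma$ be a finite group scheme over $k$, and let $\Psi$ be a normalized $2$-cocycle on $G$. The following are equivalent:
\begin{enumerate}
\item $k_\Psi G$ has only one simple module.
\item $\Gamma$ is transitive on $\Irr(k_\Psi G^0)$, and $k_\Psi\Gamma$ has only one simple module.
\end{enumerate}
If these conditions hold, then $\Gamma$ is solvable. In particular, the component group of a finite group scheme of central type is solvable.
\end{theorem}

\begin{proof}
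By Proposition \ref{cliff}(1), both conditions include transitivity, so we may assume it. By Proposition \ref{cliff}(2), condition (1) holds if and only if $k_\Psi L$ has only one simple module. Since $[\Gamma:L]$ is a power of $p$, Lemma \ref{count} shows that this holds if and only if $k_\Psi\Gamma$ has only one simple module. Solvability now follows from Theorem \ref{nsts}.
\end{proof}

\section{The structure of group schemes of central type}\label{structure}

\subsection{The identity component and the component group}
We keep the notation of Section \ref{one}.

\begin{proposition}\label{nondeg}
The cocycle $\Psi$ is non-degenerate if and only if the following hold:
\begin{enumerate}
\item $A^0$ is semisimple.
\item $\Gamma$ is transitive on $\Irr(A^0)$.
\item $\Psi$ is non-degenerate on the stabilizer $L$ of a simple $A^0$-module $V$.
\end{enumerate}
In this case $|L|=|\Gamma|_{p'}$, and $|G^0|=|\Gamma|_p(\dim V)^2$.
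\end{proposition}

\begin{proof}
If $A$ is simple, then the nilpotent ideal $AJ$ is zero, which gives (1), and (2) follows from Proposition \ref{cliff}(1). Whenever (1) and (2) hold, we have $A\cong\Mat_{td}(k_\Psi L)$ by Proposition \ref{cliff}(2). So $A$ is then simple if and only if (3) holds.

Suppose that $k_\Psi L=\End(W)$. The module $W$ is projective, so $|L|_p$ divides $\dim W$ by \ref{fin}(a). Thus $|L|_p^2$ divides $(\dim W)^2=|L|$, which forces $|L|_p=1$. Since $t=[\Gamma:L]$ is a power of $p$, we get $t=|\Gamma|_p$. Finally, $|G^0|=td^2$ by (1) and (2).
\end{proof}

\begin{corollary}
If $G$ is of central type, then $|\Gamma|_p\le|G^0|$. Equality holds if and only if $G^0$ is diagonalizable.
\end{corollary}

\begin{proof}
The inequality follows from Proposition \ref{nondeg}, and equality holds exactly when the semisimple algebra $A^0$ is commutative.

Suppose that it is. Then $A^0$ has a one-dimensional module, so $\Psi|_{G^0}$ is a coboundary by (\ref{projrep}), and $kG^0\cong A^0$. So $kG^0$ is commutative and semisimple, which means that $G^0$ is diagonalizable.

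Conversely, let $G^0$ be diagonalizable. Then $(g,h)\mapsto\Psi(g,h)\Psi(h,g)^{-1}$ is a bicharacter of $G^0$, that is, a homomorphism from $G^0$ to the \'etale group scheme $(G^0)^D$. It is trivial since $G^0$ is connected, so $A^0$ is commutative.
\end{proof}

\subsection{A Sylow criterion}
For each prime $\ell$, choose a Sylow $\ell$-subgroup $\Gamma_\ell\subset\Gamma$. Set $G_p:=G^0\rtimes\Gamma_p$, and $G_\ell:=\Gamma_\ell$ for $\ell\neq p$. Then $|G_\ell|$ is the $\ell$-part of $|G|$. The next result, for finite groups in characteristic $0$, is due to DeMeyer and Janusz \cite{DJ}, and we follow their dimension argument.

\begin{proposition}\label{sylow}
The cocycle $\Psi$ is non-degenerate if and only if its restriction to $G_\ell$ is non-degenerate for every prime $\ell$.
\end{proposition}

\begin{proof}
An algebra of dimension $n$ over $k$ is a matrix algebra if and only if $n=m^2$ for an integer $m$ dividing the dimension of every module. Indeed, if the latter holds, then the algebra surjects onto the endomorphism algebra of a simple module, which has dimension at least $n$.

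By (\ref{cross}), $A$ is a free right $k_\Psi G_\ell$-module, of rank $|G|/|G_\ell|$ prime to $\ell$. So if $A$ satisfies the divisibility condition, then induction shows that each $k_\Psi G_\ell$ does. Conversely, if each $k_\Psi G_\ell$ satisfies it, then restriction shows that $A$ does.
\end{proof}

\subsection{Trigonalizable identity components}
Recall that a group scheme is \emph{trigonalizable} if all its simple representations are one-dimensional. An action of $\Gamma$ on a finite abelian group $X$ is called \emph{affine} if it has the form $\gamma*x=\pi(\gamma)+\gamma x$, where $\Gamma$ acts on $X$ by automorphisms and $\pi:\Gamma\to X$ is a $1$-cocycle.

\begin{theorem}\label{trig}
For a finite group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma\cong G(k)$ for a finite group scheme $G$ of central type with $G^0$ trigonalizable.
\item There exist $\alpha\in Z^2(\Gamma,k^\times)$ and a transitive affine action of $\Gamma$ on a finite abelian $p$-group, such that $\alpha$ is non-degenerate on a point stabilizer.
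\end{enumerate}
If (2) holds, then $G^0$ may be chosen to be diagonalizable.
\end{theorem}

\begin{proof}
Assume (1), and let $\Psi$ be non-degenerate. The abelian group $Y:=\Hom(G^0,\mathbb{G}_m)$ acts on $\Irr(A^0)$: in the notation of \ref{proj}, $\chi\in Y$ sends $\rho$ to $\chi\rho$.

This action is transitive. Indeed, let $(V,\rho)$ and $(V',\rho')$ be simple $A^0$-modules. Then $g\cdot f:=\rho'(g)f\rho(g)^{-1}$ is an ordinary representation of $G^0$ on $\Hom(V,V')$. It contains a one-dimensional subrepresentation $kf$, with character $\chi$ say. Then $f$ is a nonzero morphism $(V,\chi\rho)\to(V',\rho')$, hence an isomorphism.

An element $\gamma\in\Gamma$ sends $\rho$ to $g\mapsto\omega_\gamma(g)\rho(\gamma^{-1}g\gamma)$, where $\omega_\gamma\in\OO(G^0)^\times$ depends only on $\Psi$ and $\gamma$. Therefore $\gamma(\chi V)\cong(\gamma\chi)(\gamma V)$. So the kernel of the action of $Y$ is $\Gamma$-stable, the quotient $X$ of $Y$ by this kernel acts simply transitively on $\Irr(A^0)$, and the resulting action of $\Gamma$ on $X\cong\Irr(A^0)$ is affine. By Proposition \ref{nondeg}, this action is transitive, $|X|=|\Gamma|_p$, and $\alpha:=\Psi|_\Gamma$ is non-degenerate on the stabilizers.

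Now assume (2). Let $X$ be the $p$-group, let $L$ be the stabilizer of a point $x_0\in X$, and write $k_\alpha L=\End(W)$. The module $V:=k_\alpha\Gamma\ot_{k_\alpha L}W$ is graded by $\Gamma/L=X$, with $V_{x_0}=W$ and $u_\gamma V_x=V_{\gamma*x}$. So the infinitesimal diagonalizable group scheme $X^D$ acts on $V$. For $m\in X^D(R)$, the operator $u_\gamma mu_\gamma^{-1}$ acts on $V_x$ by
$$m(\gamma^{-1}*x)=m(\gamma^{-1}\pi(\gamma))^{-1}\,m(\gamma^{-1}x),$$
and the first factor does not depend on $x$. Hence we obtain a homomorphism $G:=X^D\rtimes\Gamma\to\PGL(V)$.

Its enveloping algebra contains the projections onto the spaces $V_x$ and the operators $u_\gamma$. It therefore contains $\End(V_{x_0})$ and isomorphisms between any two of the spaces $V_x$, so it equals $\End(V)$. Since $(\dim V)^2=|X|^2|L|=|G|$, Lemma \ref{crit} applies.
\end{proof}

\begin{example}
Let $\Gamma$ be a $p$-group. By Proposition \ref{nondeg}, the stabilizer in Theorem \ref{trig}(2) must be trivial. So $\Gamma$ occurs in Theorem \ref{trig} if and only if it has a bijective $1$-cocycle with values in an abelian group. For $\Gamma=\mathbb{Z}/p\mathbb{Z}$ we get $G=\mu_p\times\mathbb{Z}/p\mathbb{Z}$. Thus $G(k)$ need not be of central type, or even have square order. On the other hand, Bachiller \cite{Ba} constructed finite $p$-groups with no such $1$-cocycle, and these do not occur.
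\end{example}

\begin{remark}
We do not know whether Theorem \ref{trig} holds without the trigonalizability assumption. So the solvable groups which occur as component groups of arbitrary group schemes of central type are not determined here.
\end{remark}

\section{The embedding theorem}\label{embed}

\subsection{Bijective $1$-cocycles}
The following is the group scheme form of a construction in \cite{EG1}.

\begin{lemma}\label{bij}
Let $K$ be a finite group scheme acting by automorphisms on a finite commutative group scheme $E$. Suppose that $\pi:K\to E$ is an isomorphism of schemes satisfying $\pi(gh)=\pi(g)+g\pi(h)$. Then $E^D\rtimes K$ is of central type.
\end{lemma}

\begin{proof}
The formula $g*x:=\pi(g)+gx$ defines an action of $K$ on the scheme $E$. Set $V:=\OO(E)$, and let $K$ act on $V$ by $(T_gf)(x):=f(g^{-1}*x)$. A point $m\in E^D(R)$ is a character of $E_R$, and acts on $V\ot R$ by multiplication. The operator $T_gmT_g^{-1}$ is multiplication by the function
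$$x\mapsto m(g^{-1}\pi(g))^{-1}\,m(g^{-1}x),$$
which is a scalar multiple of the character $gm$. So $(m,g)\mapsto mT_g$ defines a homomorphism $E^D\rtimes K\to\PGL(V)$.

Since $kE^D=\OO(E)$, its enveloping algebra contains all the operators of multiplication by elements of $\OO(E)$. It also contains the image of $kK$. We have $g*\pi(h)=\pi(gh)$, so $\pi$ identifies $V$ with the regular representation $\OO(K)$. The operators of multiplication and translation generate $\End(\OO(K))$, as they do for any finite dimensional Hopf algebra \cite[Corollary 9.4.3]{Mo}. Finally, $(\dim V)^2=|E^D\rtimes K|$, and Lemma \ref{crit} applies.
\end{proof}

\begin{corollary}\label{base}
Every infinitesimal group scheme, and every finite cyclic group, is a subgroup of a finite group scheme of central type.
\end{corollary}

\begin{proof}
Let $K:=(\GL_n)_r$, and let $E$ be the $r$-th Frobenius kernel of the additive group of $n\times n$ matrices, on which $K$ acts by left multiplication. The map $\pi(g):=g-1$ is an isomorphism of schemes $K\to E$, and
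$$gh-1=(g-1)+g(h-1).$$
By Lemma \ref{bij}, $E^D\rtimes K$ is of central type. By \ref{fgs}, this proves the first claim.

For a cyclic group $Q$, apply Lemma \ref{bij} with $K=E=Q$, the trivial action, and $\pi=\id$.
\end{proof}

\subsection{Wreath products}
Let $B$ and $C$ be finite group schemes. The group scheme $C$ acts on the finite set $C(k)$ by left translations, through its quotient $C/C^0=C(k)$. Set $B\wr C:=B^{C(k)}\rtimes C$.

\begin{lemma}\label{wreath}
If $B$ and $C$ are of central type, then so is $B\wr C$.
\end{lemma}

\begin{proof}
Choose $B\to\PGL(V)$ and $C\to\PGL(W)$ as in Lemma \ref{crit}, with lifts $\rho$ and $\tau$. Set $U:=V^{\ot C(k)}$, and let $P:C\to\GL(U)$ be the action by permutation of the tensor factors. The formula
$$((b_x)_{x\in C(k)},c)\mapsto\Big(\bigotimes_x\rho(b_x)\Big)P(c)\ot\tau(c)$$
defines a homomorphism $B\wr C\to\PGL(U\ot W)$. Let $E$ be its enveloping algebra.

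Taking $c=1$, we see that $E$ contains $\End(U)\ot1$. For $c\in C(R)$, the algebra $E\ot R$ therefore contains $P(c)^{-1}\ot1$. It also contains $P(c)\ot\tau(c)$, and hence $1\ot\tau(c)$. So $E$ contains $1\ot\End(W)$, and $E=\End(U\ot W)$. Since
$$\dim(U\ot W)^2=|B|^{|C(k)|}|C|=|B\wr C|,$$
Lemma \ref{crit} applies.
\end{proof}

The next lemma is the usual Kaloujnine--Krasner embedding.

\begin{lemma}\label{kk}
Let $N$ be a normal subgroup of a finite group scheme $G$ with $G^0\subset N$, and let $Q:=G/N$. If $N$ is a subgroup of $B$ and $Q$ is a subgroup of $C$, then $G$ is isomorphic to a subgroup of $B\wr C$.
\end{lemma}

\begin{proof}
The group scheme $Q$ is constant. Choose a set-theoretic section $s:Q\to G(k)$, and write $\bar g$ for the image in $Q$ of a point $g$ of $G$. Define a morphism $G\to N^Q$, $g\mapsto f_g$, by
$$f_g(q):=s(q)^{-1}\,g\,s(\bar g^{-1}q).$$
Then $f_{gh}(q)=f_g(q)f_h(\bar g^{-1}q)$, so $g\mapsto(f_g,\bar g)$ is a homomorphism $G\to N^Q\rtimes Q$. Its scheme-theoretic kernel is trivial, so it is a closed embedding.

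Write $C(k)=\bigsqcup_jQx_j$. Sending $f\in N^Q$ to the function $qx_j\mapsto f(q)$ gives a $Q$-equivariant embedding $N^Q\to B^{C(k)}$. Hence $N^Q\rtimes Q$ embeds in $B\wr C$.
\end{proof}

We have now assembled everything needed for the main theorem.

\begin{theorem}\label{main}
For a finite group scheme $G$ over $k$, the following are equivalent:
\begin{enumerate}
\item The group $G(k)$ is solvable.
\item $G$ is a subgroup of a finite group scheme of central type.
\item $G$ is a quotient of a subgroup of a finite group scheme which has a twisted group algebra with only one simple module.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove that (1) implies (2) by induction on $|G(k)|$. If $G(k)=1$, apply Corollary \ref{base}. Otherwise, $G(k)$ has a nontrivial cyclic quotient $Q$. Let $N$ be the kernel of $G\to Q$. By induction, $N$ is a subgroup of a group scheme $B$ of central type. By Corollary \ref{base}, $Q$ is a subgroup of a group scheme $C$ of central type. By Lemmas \ref{kk} and \ref{wreath}, $G$ embeds in $B\wr C$, which is of central type.

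It is clear that (2) implies (3). Finally, since $k$ is algebraically closed, a subquotient of a finite group scheme gives a subquotient of its group of $k$-points. So (3) implies (1) by Theorem \ref{onesimple}.
\end{proof}

\begin{example}
Let $H$ be a simple algebraic group over $k$, let $H_r$ be its $r$-th Frobenius kernel, and let $\Gamma\subset H(k)$ be a finite subgroup. Then $H_r\rtimes\Gamma$ embeds in a finite group scheme of central type if and only if $\Gamma$ is solvable. For instance, $(\SL_2)_r$ embeds for all $r$ and $p$, while for $p\ge5$ the constant group $\SL_2(\mathbb{F}_p)$ does not.
\end{example}

\section{Twists for $kG$}\label{twists}

A twist $\mathcal{J}$ for $kG$ defines a triangular Hopf algebra $((kG)^{\mathcal{J}},\mathcal{J}_{21}^{-1}\mathcal{J})$. The twist is called \emph{minimal} if the left tensorands of $\mathcal{J}_{21}^{-1}\mathcal{J}$ span $kG$. We use two results of Gelaki \cite[Corollary 6.3 and Proposition 6.7]{Ge}:
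\begin{enumerate}
\item[(i)] Every twist for $kG$ is gauge equivalent to a minimal twist for $kH$, for some subgroup $H\subset G$.
\item[(ii)] $kH$ has a minimal twist if and only if $H$ is of central type.
\end{enumerate}
Combining these with Theorems \ref{onesimple} and \ref{main}, we obtain the following.

\begin{corollary}\label{support}
Let $G$ be a finite group scheme over $k$.
\begin{enumerate}
\item Every twist for $kG$ is gauge equivalent to a twist for $kH$, where $H\subset G$ is a subgroup with $H(k)$ solvable.
\item $G$ is a subgroup of a finite group scheme whose group algebra has a minimal twist if and only if $G(k)$ is solvable. \qed
\end{enumerate}
\end{corollary}

Etingof and Gelaki \cite{EG2} used the Howlett--Isaacs theorem to show that every nontrivial triangular semisimple and cosemisimple Hopf algebra has a nontrivial grouplike element. Their argument now extends to twisted group algebras of finite group schemes.

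\begin{corollary}
Let $\mathcal{J}$ be a twist for $kG$ which is not gauge equivalent to a twist for $kG^0$. Then $(kG)^{\mathcal{J}}$ contains a Hopf subalgebra isomorphic to $\OO(\mathbb{Z}/\ell\mathbb{Z})$ for some prime $\ell$. In particular, it contains either a nontrivial grouplike element, or a nonzero primitive element $x$ with $x^p=x$.
\end{corollary}

\begin{proof}
Gauge equivalent twists give isomorphic Hopf algebras. So by (i), we may assume that $\mathcal{J}$ is a minimal twist for $kH$, where $H\subset G$. Then $B:=(kH)^{\mathcal{J}}$ is a Hopf subalgebra of $(kG)^{\mathcal{J}}$. By assumption $H(k)\neq1$, and $H(k)$ is solvable by (ii) and Theorem \ref{onesimple}. Hence there is a surjection $H\to C:=\mathbb{Z}/\ell\mathbb{Z}$ for some prime $\ell$.

Since $kC$ is commutative, twisting it by the image of $\mathcal{J}$ does not change its comultiplication. So $B\to kC$ is a surjective Hopf algebra map, and $\OO(C)$ is a Hopf subalgebra of $B^*$. By minimality, $f\mapsto(f\ot\id)(\mathcal{J}_{21}^{-1}\mathcal{J})$ is a Hopf algebra isomorphism $B^{*\,{\rm cop}}\to B$. Since $\OO(C)$ is cocommutative, it embeds in $B$.

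Finally, $\OO(C)\cong k[\mathbb{Z}/\ell\mathbb{Z}]$ if $\ell\ne p$, and $\OO(C)\cong k[x]/(x^p-x)$ with $x$ primitive if $\ell=p$.
\end{proof}

\end{document}
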